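\documentclass{article}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathcal{C}}

\begin{document}

\title{Non-negative Ollivier curvature on graphs, the asymptotically optimal reverse Poincar\'e inequality and Buser inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For graphs with non-negative Ollivier curvature and jump rates at least one, we show
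\[
\|\nabla P_t f\|_\infty \leq \frac{1+Ct^{-1/24}}{\sqrt{\pi t}}\,\|f\|_\infty ,
\]
where $C$ is universal. No bound on the vertex degree is needed. The constant $1/\sqrt\pi$ is optimal and agrees with the Riemannian one. More generally, the total variation distance between two heat kernels is asymptotically largest on the integers, uniformly in the distance of the starting points. An example shows that this comparison cannot hold exactly at finite times. We also obtain the explicit bound $\|f\|_\infty/\sqrt{2t}$ for all $t>0$, and improved Buser inequalities.
\end{abstract}

\tableofcontents

\section{Introduction}

On a complete Riemannian manifold with non-negative Ricci curvature, the heat semigroup regularizes at least as fast as on the real line. The isoperimetric estimate of Bakry and Ledoux \cite{BL} gives
\[
\|\nabla P_t f\|_\infty\le \frac{\|f\|_\infty}{\sqrt{\pi t}},
\]
and by reflection coupling, heat kernels started at distance $d$ have total variation distance at most $\erf(d/(4\sqrt t))$, see \cite{KS}. Both bounds are attained on $\R$.

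For graphs with non-negative Ollivier curvature \cite{O,LLY,MW}, M\"unch \cite{M} proved the reverse Poincar\'e inequality
\[
\|\nabla P_t f\|_\infty\le \frac{\|f\|_\infty}{\sqrt{tq_{\min}}},
\]
where $q_{\min}$ is the smallest jump rate. His proof compares the distance of two coupled random walks with a birth death chain; related comparisons appear in \cite{CLW}. Evaluating this chain exactly lowers the constant from $1$ to $\sqrt{2/\pi}\approx0.80$ for large $t$. Versions for discrete time and for non-reversible chains, with larger constants, were given in \cite{S,MS}, and they underlie the results on expansion and volume growth in \cite{S,HL,BHM}. To our knowledge, the optimal constant has not been determined.

Our main result (Theorem~\ref{thm:main}) is that the Riemannian estimates hold on all graphs with non-negative Ollivier curvature, up to a factor which tends to one at a universal rate:
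\[
\TV_t(x,y)\le\Big(1+\frac{C}{(tq_{\min})^{1/24}}\Big)\erf\Big(\frac{d(x,y)}{4\sqrt{tq_{\min}}}\Big).
\]
Here $\TV_t(x,y)$ is the total variation distance between the heat kernels started at $x$ and $y$. On $\Z$, the ratio of the two sides tends to one (Proposition~\ref{pro:Z}). Hence $1/\sqrt\pi\approx0.56$ is the optimal large time constant in the reverse Poincar\'e inequality.

The theorem is informative only for very large $tq_{\min}$. We therefore also prove the inequality with constant $1/\sqrt2<0.71$ for all times (Theorem~\ref{thm:explicit}); no constant below $0.66$ is possible there. The natural guess that $\Z$ maximizes $\TV_t$ exactly, for every time and every distance, is false (Proposition~\ref{pro:counter}).

The main theorem is not proved by coupling. We show instead that the heat flow turns an almost $1$-Lipschitz function with range $[-a,a]$ into an average of two such functions with ranges $[-a',a']$, $a'=a\pm\eta$. Iterating this, the range performs a random walk. The idea of representing the heat flow by a random evolution is in the spirit of the evolving sets of \cite{MP}. We also use Lipschitz envelopes, which were combined with Ollivier curvature in \cite{HM}, and a two point maximum principle as in \cite{AC}.

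Section~\ref{s:setup} fixes the notation. Both reverse Poincar\'e inequalities are proved in Section~\ref{s:main}. In Section~\ref{s:appl}, we deduce Wasserstein estimates and Buser inequalities. Section~\ref{s:disc} treats sharpness and the questions left open.

\subsection{Setup and notation}\label{s:setup}

A \emph{graph} $G=(V,q)$ is a countable set $V$ with at least two elements, together with jump rates $q:V\times V\to[0,\infty)$ vanishing on the diagonal. We assume that $q(x,y)>0$ if and only if $q(y,x)>0$, and in this case we write $x\sim y$. All graphs are connected and locally finite, $d$ is the combinatorial distance, and
\[
q_{\min}:=\inf_{x\sim y}q(x,y)>0.
\]
We call $G$ \emph{reversible} if $m(x)q(x,y)=m(y)q(y,x)$ for some $m:V\to(0,\infty)$. This is needed only for the Buser inequality. We put
\[
\Delta f(x):=\sum_y q(x,y)(f(y)-f(x)),\qquad \|\nabla f\|_\infty:=\sup_{x\sim y}|f(y)-f(x)|.
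\]
Following \cite{MW}, the graph has \emph{non-negative Ollivier curvature} if
\begin{equation}\label{eq:curv}
\Delta f(y)\le\Delta f(x)\qquad\text{whenever }\|\nabla f\|_\infty\le1\text{ and }f(y)-f(x)=d(x,y).
\end{equation}
By summing along a geodesic, it suffices to check this for $x\sim y$. This is the notion used in \cite{M}.

For $o\in V$ and $\rho:=d(o,\cdot)$, condition \eqref{eq:curv} gives $\Delta\rho\le\Delta\rho(o)$. So the random walk $X_t$ generated by $\Delta$ does not explode, compare \cite{MW}. For bounded $f$, the function $P_tf(x):=\E_xf(X_t)$ is continuously differentiable in $t$ and solves $\partial_tP_tf=\Delta P_tf$. Finally,
\[
\TV_t(x,y):=\frac12\sup_{\|f\|_\infty\le1}\big(P_tf(y)-P_tf(x)\big),\qquad \erf(r):=\frac2{\sqrt\pi}\int_0^re^{-s^2}ds.
\]

\section{Heat flow of Lipschitz functions and non-negative Ollivier curvature}\label{s:main}

In this section, $G$ has non-negative Ollivier curvature. By rescaling time, we assume $q_{\min}=1$ in all lemmas and proofs.

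\subsection{An explicit estimate for all times}

We first exploit that the two endpoints of a geodesic can be moved inwards simultaneously.

\begin{theorem}[Explicit reverse Poincar\'e inequality]\label{thm:explicit}
Let $G$ be a graph with non-negative Ollivier curvature. Then for all bounded $f$ and all $t>0$,
\[
\|\nabla P_tf\|_\infty\le\frac{\|f\|_\infty}{\sqrt{2tq_{\min}}}.
\]
\end{theorem}

\begin{proof}
Consider the Markov chain on $\{1,2,\ldots\}$ which jumps from $r$ to $r+1$ at rate $2$, and to $\max(r-2,1)$ at rate $1$. Let $\gamma_t(r)$ be the probability that it is at $1$ at time $t$ when started at $r$. As the chain is monotone, $\gamma_t$ is non-increasing. Hence $\omega_t(r):=\sum_{j=1}^r\gamma_t(j)$ is concave on $\N_0$. We have $\omega_0(r)=1$ for $r\ge1$. With $\gamma_t(0):=\gamma_t(1)$, summing the backward equation gives
\[
\partial_t\omega_t(r)=2\gamma_t(r+1)-\gamma_t(r)-\gamma_t(r-1),\qquad r\ge1.
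\]

Step 1: We show $P_tf(y)-P_tf(x)\le\omega_t(d(x,y))$ for $0\le f\le1$. For $\alpha>0$, let
\[
u_t^\pm:=P_tf\mp\alpha\big(\rho+(\Delta\rho(o)+1)t\big).
\]
Then $\partial_tu^+<\Delta u^+$ and $\partial_tu^->\Delta u^-$. If the claim fails, then for some $\alpha$ and $T$, the function
\[
Z_t(x,y):=u_t^+(y)-u_t^-(x)-\omega_t(d(x,y))
\]
attains a positive maximum on $[0,T]\times V\times V$. At a maximum point, $t>0$ and $r:=d(x,y)\ge1$. We drop the index $t$ and put $L:=\gamma(r+1)>0$.

By concavity of $\omega$, the pair $(x,y)$ also maximizes $u^+(y)-u^-(x)-Ld(x,y)$. Therefore the $L$-Lipschitz function $k:=\inf_v(u^-(v)+Ld(v,\cdot))$ has the following properties: $k(y)-k(x)=Lr$, the function $u^+-k$ is maximal at $y$, and $u^--k$ is minimal at $x$. Let $x'\sim x$ and $y'\sim y$ lie on one geodesic from $x$ to $y$. Using $q(x,x'),q(y,y')\ge1$ and \eqref{eq:curv} for $k/L$, we get
\[
\Delta u^+(y)-\Delta u^-(x)\le2L-\big(u^+(y)-u^+(y')\big)-\big(u^-(x')-u^-(x)\big).
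\]
The two brackets add up to at least $\gamma(r)+\gamma(r-1)$. For $r\ge2$, this follows from $Z(x,y)\ge Z(x',y')$, and for $r=1$ from $Z(x,y)\ge Z(x,x)$ and $Z(x,y)\ge Z(y,y)$. Thus $\partial_tZ<0$ at the maximum, which is impossible.

Step 2: We show $\gamma_t(1)\le1/\sqrt{8t}$. Together with Step 1, applied to $(1+f/\|f\|_\infty)/2$, this proves the theorem. Let $\lambda:=3t$. By time reversal,
\[
\gamma_t(1)=e^{-\lambda}\sum_{N\ge0}b_N\frac{\lambda^N}{N!},
\]
where $b_N$ is the probability that the walk from $0$ with steps $+1$ and $-2$, of probabilities $2/3$ and $1/3$, does not reach $1$ within $N$ steps. By the hitting time theorem, it first reaches $1$ in step $3j+1$ with probability
\[
\frac2{3(2j+1)}\binom{3j}{j}\Big(\frac4{27}\Big)^j.
\]
For $j\ge1$, Stirling's formula gives $\binom{3j}{j}(4/27)^j\le\sqrt{3/(4\pi j)}$, so this probability is at most $(12\pi)^{-1/2}(j+\frac14)^{-3/2}$. Summing over $j\ge N/3$ yields $b_N\le(\pi(N-\frac34))^{-1/2}$ for $N\ge1$. We compare $b_N$ with the decreasing sequence
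\[
g_N:=\sqrt{\frac38}\,\frac{N!}{\Gamma(N+3/2)}\ge\sqrt{\frac{3}{8(N+1)}}.
\]
The bounds above give $b_N\le g_N$ for $N\ge11$. Moreover,
\[
b_0=1,\quad b_1=b_2=b_3=\tfrac13,\quad b_4=b_5=b_6=\tfrac{19}{81},\quad b_7=b_8=b_9=\tfrac{139}{729},\quad b_{10}=b_{11}.
\]
Since $g_6>0.235$ and $g_9>0.196$, we obtain $b_N\le g_N$ for all $N\ge5$. For $N=0,\ldots,4$, the difference $b_N-g_N$ is at most $0.31$, $-0.12$, $-0.03$, $0.02$, $-0.04$, respectively. The terms $N=2,3,4$ have a non-positive sum in the following series, so
\[
\sum_N(b_N-g_N)\frac{\lambda^N}{N!}\le0.31-0.12\lambda\le\frac{\sqrt{3/(8\pi)}}{\lambda+1/2}.
\]
The standard formulas
\[
\erf(\sqrt\lambda)=e^{-\lambda}\sum_N\frac{\lambda^{N+1/2}}{\Gamma(N+3/2)},\qquad 1-\erf(\sqrt\lambda)\ge\frac{\sqrt\lambda\,e^{-\lambda}}{\sqrt\pi(\lambda+1/2)}
\]
now give $\gamma_t(1)\le\sqrt{3/(8\lambda)}=1/\sqrt{8t}$.
\end{proof}

\subsection{Lipschitz envelopes}

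We collect two tools. From now on, we abbreviate $f_s:=P_sf$ for bounded functions $f$ on $V$.

\begin{lemma}[Duhamel inequality]\label{lem:duhamel}
Let $w_s(v)$ be bounded on $[0,\sigma]\times V$ and Lipschitz in $s$ for each $v$. Suppose $\partial_sw_s\le\Delta w_s-F_s$ for almost all $s$, where $F\ge0$ is measurable. Then for $0\le r\le\sigma$,
\[
\int_r^\sigma P_{\sigma-s}F_s\,ds\le P_{\sigma-r}w_r-w_\sigma.
\]
\end{lemma}

\begin{proof}
Let $T$ be the minimum of $\sigma-r$ and the exit time from a finite set. Dynkin's formula gives
\[
\E_y\int_0^TF_{\sigma-s}(X_s)\,ds\le\E_yw_{\sigma-T}(X_T)-w_\sigma(y).
\]
Let the set exhaust $V$. Since the walk does not explode, the claim follows by monotone and dominated convergence.
\end{proof}

For a convex $\psi\in C^2(\R)$, the lemma applies to $w_s=\psi(f_s)$ with
\begin{equation}\label{eq:bregman}
F_s(v)=\sum_{z\sim v}\Big(\psi(f_s(z))-\psi(f_s(v))-\psi'(f_s(v))\big(f_s(z)-f_s(v)\big)\Big),
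\end{equation}
because all rates are at least one. The second application is to the smallest $1$-Lipschitz majorant of a bounded function $f$, which we denote by
\[
f^*(v):=\max_{v'}\big(f(v')-d(v,v')\big).
\]

\begin{lemma}[Envelopes are subsolutions]\label{lem:envelope}
For bounded $f$, the function $w_s:=(f_s)^*$ satisfies the assumptions of Lemma~\ref{lem:duhamel} with
\[
F_s(v)=1_{\{w_s(v)=f_s(v)\}}\max_{z\sim v}\big(f_s(v)-f_s(z)-1\big)_+.
\]
\end{lemma}

\begin{proof}
Only the finitely many $v'$ with $d(v,v')\le2\|f\|_\infty$ matter in the definition of $w_s(v)$. So $w_s(v)$ is Lipschitz in $s$. At each point of differentiability, $\partial_sw_s(v)=\Delta f_s(v')$ for every maximizer $v'$. We have $w_s(v')=f_s(v')=w_s(v)+d(v,v')$, and hence by \eqref{eq:curv},
\[
\Delta f_s(v')=\Delta w_s(v')-\sum_zq(v',z)(w_s-f_s)(z)\le\Delta w_s(v)-\sum_{z\sim v'}(w_s-f_s)(z).
\]
All terms of the last sum are non-negative. If $w_s(v)=f_s(v)$, we choose $v'=v$ and use $w_s(z)\ge f_s(v)-1$.
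\end{proof}

In particular, $(f_s)^*\le P_s(f^*)$. This recovers the fact \cite{MW} that $P_s$ preserves bounded $1$-Lipschitz functions.

\subsection{Variance of Lipschitz functions}

For the rest of Section~\ref{s:main}, we fix $0<\eps\le10^{-3}$ and put
\[
\sigma:=\eps^{-4},\qquad\ell:=\eps^{-9},\qquad M:=\eps^{-10},\qquad\eta:=\sqrt{2(1-250\eps)\sigma}.
\]
For a bounded $1$-Lipschitz function $h$, let
\[
D_s^h(v):=1-\max_{z\sim v}\big(h_s(v)-h_s(z)\big)\in[0,2].
\]
Thus $D_s^h(v)$ is small if some edge at $v$ descends with slope almost one. We show that if the walk almost always sees such an edge, then most of the time it also sees an ascending one. This doubles the obvious lower bound on the variance of $h(X_\sigma)$.

\begin{lemma}[Variance estimate]\label{lem:variance}
Let $h$ be bounded and $1$-Lipschitz, and let $y\in V$. Suppose
\begin{equation}\label{eq:tight}
P_{\sigma-s}D_s^h(y)\le2\eps^5\qquad\text{for all }s\in[0,\sigma].
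\end{equation}
Let $\psi\in C^3(\R)$ satisfy $\psi''>0$ and $|\psi'''|\le\psi''/\ell$. Then
\[
P_\sigma(\psi\circ h)(y)\ge\psi(h_\sigma(y))+(1-240\eps)\,\sigma\,\psi''(h_\sigma(y)).
\]
\end{lemma}

\begin{proof}
We may assume $h_\sigma(y)=0$, $\psi(0)=\psi'(0)=0$ and $\psi''(0)=1$. Let $\Lambda:=\eps^{-3}$ and $R:=(|h|-\Lambda)_+$. We have $\psi''\ge1-\eps$ on $[-3\Lambda,3\Lambda]$, and therefore $\psi\circ h\ge\Lambda R/2$. If $R_\sigma(y)\ge2/\eps$, this gives $P_\sigma(\psi\circ h)(y)\ge\sigma$. So we assume $R_\sigma(y)<2/\eps$.

For measurable $A\subset[0,\sigma]\times V$, let
\[
|A|:=\int_0^\sigma P_{\sigma-s}\big(1_A(s,\cdot)\big)(y)\,ds.
\]
This is a measure of total mass $\sigma$. We remove four small sets.

Step 1: Let $A_1:=\{R_s(v)>\eps^{-2}\}$ and $A_2:=\{D_s^h(v)>\eps^4/4\}$. Markov's inequality gives $|A_1|\le2\eps\sigma$ and $|A_2|\le8\eps\sigma$.

Step 2: Let $A_3$ consist of all $(s,v)\notin A_1$ such that $R_s(v)-R_s(z)\ge1/4$ for some $z\sim v$. The function $\chi(r):=e^{-\eps^2r}$ satisfies $\chi''\ge\eps^4/e$ on $[0,\eps^{-2}]$. By \eqref{eq:bregman} and Lemma~\ref{lem:duhamel},
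\[
\frac{\eps^4}{32e}|A_3|\le P_\sigma(\chi\circ R)(y)-\chi(R_\sigma(y))\le1-\chi(R_\sigma(y))\le2\eps.
\]
Thus $|A_3|\le200\eps\sigma$.

Step 3: Let $k:=h-R$ and $f:=h+\eps^4k$. Note that $k\le\Lambda$. Let $A_4$ consist of all $(s,v)\notin A_1\cup A_2\cup A_3$ with $(f_s)^*(v)=f_s(v)$. For $(s,v)\in A_4$, the neighbor $z$ which realizes $D_s^h(v)$ satisfies
\[
f_s(v)-f_s(z)-1\ge(1+\eps^4)\Big(1-\frac{\eps^4}4\Big)-\frac{\eps^4}4-1\ge\frac{\eps^4}4.
\]
Since $h$ is $1$-Lipschitz, $f^*\le h+\eps^4\Lambda$. Hence by Lemmas~\ref{lem:duhamel} and~\ref{lem:envelope},
\[
\frac{\eps^4}4|A_4|\le P_\sigma(f^*)(y)-f_\sigma(y)\le\eps^4\big(\Lambda+R_\sigma(y)\big).
\]
Thus $|A_4|\le12\eps\sigma$.

Step 4: Let $(s,v)$ lie in none of the four sets. Then $|h_s(v)|\le\Lambda+R_s(v)\le2\Lambda$ and $k_s(v)\ge-3\Lambda$. As $(f_s)^*(v)>f_s(v)$, there is $v'\ne v$ with $f_s(v')-f_s(v)>d(v,v')$. Consequently,
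\[
h_s(v')-h_s(v)\ge d(v,v')-4\eps^4\Lambda=d(v,v')-4\eps.
\]
Since $h_s$ is $1$-Lipschitz, it increases by at least $1-4\eps$ along the first edge of a geodesic from $v$ to $v'$. Since $(s,v)\notin A_2$, it decreases by at least $1-4\eps$ along another edge at $v$. So for $\psi(h_s)$, the sum in \eqref{eq:bregman} is at least $(1-\eps)(1-4\eps)^2\ge1-9\eps$. Lemma~\ref{lem:duhamel} now yields
\[
P_\sigma(\psi\circ h)(y)\ge(1-9\eps)(1-222\eps)\sigma\ge(1-240\eps)\sigma.\qedhere
\]
\end{proof}

\subsection{Splitting the heat flow}

We smooth the truncation $r\mapsto\min(a,r)$ at scale $\ell$ by setting
\[
U_a(r):=-\ell\log\big(e^{-a/\ell}+e^{-r/\ell}\big).
\]
With $p:=U_a'(r)=1/(1+e^{(r-a)/\ell})$, we have $U_a''=-p(1-p)/\ell$ and $U_a'''=p(1-p)(1-2p)/\ell^2$. Therefore,
\[
\min(a,r)-\ell\le U_a(r)\le\min(a,r),\qquad0<U_a'<1,\qquad0<-U_a''\le\frac{U_a'}\ell,\qquad|U_a'''|\le\frac{|U_a''|}\ell.
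\]

\begin{definition}
For $a\ge0$ and $r\in\R$, let
\[
I_a(r):=\big[-U_a(-r)-M,\;U_a(r)+M\big].
\]
We write $\CC_a$ for the set of all $u:V\to\R$ for which there is a $1$-Lipschitz function $h$ with $\|h\|_\infty\le a+M$ and $u(v)\in I_a(h(v))$ for all $v\in V$.
\end{definition}

We record three direct consequences of the bounds on $U_a$.
\begin{itemize}
\item[(a)] The right endpoint of $I_a(r)$ exceeds the left one by at least $2M-2\ell-(|r|-a)_+$.
\item[(b)] Every $1$-Lipschitz function $u$ with $\|u\|_\infty\le a$ belongs to $\CC_a$, with $h=u$.
\item[(c)] Every $u\in\CC_a$ is within uniform distance $M$ of a $1$-Lipschitz function with values in $[-a,a]$, namely the truncation of $h$.
\end{itemize}
The next theorem is the key step. It is essential that the tolerance $M$ does not grow.

\begin{theorem}[Splitting]\label{thm:split}
Let $a\ge\eta$ and $u\in\CC_a$. Then there are $u_+\in\CC_{a+\eta}$ and $u_-\in\CC_{a-\eta}$ with
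\[
\Big\|P_\sigma u-\frac{u_++u_-}2\Big\|_\infty\le\ell e^{-1/\eps}.
\]
\end{theorem}

\begin{proof}
Let $\delta:=\sigma/\ell=\eps^5$ and $\overline U:=\frac12(U_{a+\eta}+U_{a-\eta})$. Then $0<\overline U'<1$ and $\overline U(r)=\frac12(U_a(r+\eta)+U_a(r-\eta))$. By Taylor's formula,
\begin{equation}\label{eq:Ubar}
\overline U(r)\ge U_a(r)-\frac{\eta^2}2e^{\eta/\ell}|U_a''(r)|\ge U_a(r)-(1-240\eps)\sigma|U_a''(r)|.
\end{equation}
Using $|U_a''|\le U_a'/\ell$ and concavity, we also get
\begin{equation}\label{eq:shift}
\overline U(r+\delta)\ge U_a(r+\delta)-\delta U_a'(r+\delta)\ge U_a(r).
\end{equation}
Let $h$ be as in the definition of $\CC_a$, and let $S^\pm:=U_a(\pm h)+M\mp u\ge0$. By (a), we have $S^++S^-\ge M-2\ell\ge2$. For $x,y\in V$, put
\[
\Sigma(x,y):=d(x,y)-h_\sigma(y)+h_\sigma(x)+S_\sigma^+(y)+S_\sigma^-(x)\ge0.
\]

Step 1: We show that if $\Sigma(x,y)\le2\delta$, then \eqref{eq:tight} holds for $h$ at $y$, and for $-h$ at $x$. By symmetry, it suffices to treat $h$ at $y$. Let
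\[
H_s(v):=\min_{v'}\big(h_s(v')+S_s^-(v')+d(v',v)\big)\ge h_s(v),\qquad E_s:=H_s-h_s+S_s^+.
\]
As $-H_s=(-h_s-S_s^-)^*$, Lemmas~\ref{lem:duhamel} and~\ref{lem:envelope} give
\[
P_{\sigma-s}E_s(y)\le E_\sigma(y)\le\Sigma(x,y)\le2\eps^5.
\]
It remains to check $D_s^h\le E_s$. Let $v'$ be a minimizer for $H_s(v)$. If $v'=v$, then
\[
E_s(v)=S_s^-(v)+S_s^+(v)\ge2\ge D_s^h(v).
\]
Otherwise, let $z\sim v$ be closer to $v'$ than $v$ is. Then $h_s(z)\le h_s(v')+d(v',v)-1\le H_s(v)-1$, and so $D_s^h(v)\le H_s(v)-h_s(v)\le E_s(v)$.

Step 2: We find a $1$-Lipschitz function $\widetilde h$ with
\begin{equation}\label{eq:sandwich}
\|\widetilde h\|_\infty\le b:=a+M+\delta\qquad\text{and}\qquad\pm P_\sigma u\le\overline U(\pm\widetilde h)+M.
\end{equation}
Let
\[
V^+:=\{y:\Sigma(x,y)\le2\delta\text{ for some }x\},\qquad V^-:=\{x:\Sigma(x,y)\le2\delta\text{ for some }y\}.
\]
We claim
\[
P_\sigma\big(U_a(\pm h)\big)\le\overline U\big(\pm h_\sigma+\delta1_{V\setminus V^\pm}\big).
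\]
On $V^\pm$, this follows from Step 1, Lemma~\ref{lem:variance} with $\psi=-U_a$, and \eqref{eq:Ubar}. Outside $V^\pm$, it follows from Jensen's inequality and \eqref{eq:shift}. Now set
\[
g^\pm:=\pm h_\sigma-S_\sigma^\pm+\delta1_{V\setminus V^\pm}\le b.
\]
Since $\overline U'<1$ and $S^\pm_\sigma\ge0$,
\[
\pm P_\sigma u-M=P_\sigma\big(U_a(\pm h)\big)-S_\sigma^\pm\le\overline U(g^\pm).
\]
Moreover, for all $x,y\in V$,
\[
g^+(y)+g^-(x)=d(x,y)-\Sigma(x,y)+\delta1_{V\setminus V^+}(y)+\delta1_{V\setminus V^-}(x)\le d(x,y),
\]
because both indicators vanish if $\Sigma(x,y)\le2\delta$. Hence $g^+\le(g^+)^*\le-g^-$. Let $\widetilde h$ be the truncation of $(g^+)^*$ to $[-b,b]$. As $g^\pm\le b$, we still have $\pm\widetilde h\ge g^\pm$, and \eqref{eq:sandwich} follows.

Step 3: We construct $u_\pm$. By (a) and $M\ge2\ell+\eta+\delta$, both intervals $I_{a\pm\eta}(\widetilde h(v))$ are non-empty. Inequality \eqref{eq:sandwich} says that $P_\sigma u(v)$ lies in their Minkowski average. So we can write
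\[
P_\sigma u=\tfrac12(\widetilde u_++\widetilde u_-)\qquad\text{with}\qquad\widetilde u_\pm(v)\in I_{a\pm\eta}(\widetilde h(v)).
\]
For $a'\in\{a+\eta,a-\eta\}$, let $h'$ be the truncation of $\widetilde h$ to $[-a'-M,a'+M]$. As $U_{a'}\le a'\le U_{a'}(a'+M)+\ell e^{-1/\eps}$, we have
\[
U_{a'}(\pm\widetilde h)\le U_{a'}(\pm h')+\ell e^{-1/\eps}.
\]
Thus every point of $I_{a'}(\widetilde h(v))$ is within $\ell e^{-1/\eps}$ of the non-empty interval $I_{a'}(h'(v))$. Projecting $\widetilde u_\pm(v)$ onto the corresponding interval gives $u_\pm\in\CC_{a\pm\eta}$ as required.
\end{proof}

\subsection{The asymptotically optimal reverse Poincar\'e inequality}

We now iterate the splitting. Theorem~\ref{thm:explicit} is used for a short time at the beginning, to make the initial function Lipschitz, and for a short time at the end, to remove the tolerance $M$.

\begin{theorem}[Asymptotically optimal reverse Poincar\'e inequality]\label{thm:main}
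There is a universal constant $C$ such that for every graph with non-negative Ollivier curvature, all $x,y\in V$ and all $t>0$,
\[
\TV_t(x,y)\le\big(1+C(tq_{\min})^{-1/24}\big)\erf\Big(\frac{d(x,y)}{4\sqrt{tq_{\min}}}\Big).
\]
In particular, for all bounded $f$,
\[
\|\nabla P_tf\|_\infty\le\frac{1+C(tq_{\min})^{-1/24}}{\sqrt{\pi tq_{\min}}}\,\|f\|_\infty.
\]
\end{theorem}

\begin{proof}
The second assertion follows from the first one and $\erf(r)\le2r/\sqrt\pi$. Let $d:=d(x,y)$ and $\theta:=\min(1,d/\sqrt t)$. Since $\erf$ is concave on $[0,\infty)$ and $\erf(1/4)>1/4$, we have
\begin{equation}\label{eq:theta}
\theta\le4\erf\big(d/(4\sqrt t)\big).
\end{equation}
Theorem~\ref{thm:explicit} gives $\TV_t(x,y)\le\theta$. By enlarging $C$, we may therefore assume $\eps:=t^{-1/24}\le10^{-3}$.

Let $a$ be the smallest multiple of $\eta$ with $a^2\ge\eps t$ and $a>0$. Then $a^2\le2\eps t$. Put
\[
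n:=\lfloor(1-3\eps)t/\sigma\rfloor,\qquad t_0:=t-a^2-n\sigma\ge\eps t.
\]
We have $\frac12\eps^{-20}\le n\le\eps^{-20}$ and $n\eta^2\ge2(1-254\eps)t$.

Step 1: We set up a recursion. For $a'\in\eta\N_0$ and $j\in\N_0$, let
\[
\Phi_j(a'):=\sup_{u\in\CC_{a'}}\big(P_{t_0+j\sigma}u(y)-P_{t_0+j\sigma}u(x)\big).
\]
If $\|f\|_\infty\le1$, then $aP_{a^2}f\in\CC_a$ by Theorem~\ref{thm:explicit} and (b). Hence
\begin{equation}\label{eq:TVPhi}
\TV_t(x,y)\le\frac{\Phi_n(a)}{2a}.
\end{equation}
Let $\beta:=2\eps^{-1/2}\theta\ge\min(2,d/\sqrt{\eps t})$. By Theorem~\ref{thm:explicit}, we have $|P_sg(y)-P_sg(x)|\le\beta\|g\|_\infty$ for all bounded $g$ and all $s\ge t_0$. As $P_{t_0}$ preserves $1$-Lipschitz functions, (c) yields
\[
\Phi_0(a')\le\min(2a',d)+\beta M,\qquad\Phi_j(0)\le\beta M.
\]
For $a'\ge\eta$, Theorem~\ref{thm:split} yields
\[
\Phi_{j+1}(a')\le\tfrac12\big(\Phi_j(a'+\eta)+\Phi_j(a'-\eta)\big)+\beta\ell e^{-1/\eps}.
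\]

Step 2: We solve the recursion. Let $Z_j$ be the simple random walk from $0$ with steps $\pm\eta$, and let $c(\xi):=\max(-d,\min(2\xi,d))$. Since $c$ is odd, $\E c(Z_j)=0$. Induction over $j$ gives
\[
\Phi_j(a')\le\E c(a'+Z_j)+\beta\big(M+j\ell e^{-1/\eps}\big).
\]
As $n\ell e^{-1/\eps}\le M$, we obtain $\Phi_n(a)\le\E c(a+Z_n)+2\beta M$.

Step 3: We pass to a Gaussian. By symmetry of $Z_n$, we have $\E c(a+Z_n)=\E\phi(Z_n)$, where
\[
\phi(\xi):=\frac{c(\xi+a)-c(\xi-a)}2=\int_{-a}^a1_{\{|\xi+r|<d/2\}}\,dr.
\]
The total variation of $\phi$ is $2\min(2a,d)\le2a\beta$. Let $N$ be a centered Gaussian with variance $n\eta^2$. By the Berry--Esseen theorem, with a universal constant $C'$,
\[
\E\phi(Z_n)\le\int_{-a}^a\PP(|N+r|<d/2)\,dr+\frac{2C'a\beta}{\sqrt n}\le2a\erf\Big(\frac d{2\sqrt{2n\eta^2}}\Big)+\frac{2C'a\beta}{\sqrt n}.
\]
In the last step, we used that the integrand is largest at $r=0$. Inserting this into \eqref{eq:TVPhi} and using concavity of $\erf$, we arrive at
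\[
\TV_t(x,y)\le\frac{\erf(d/(4\sqrt t))}{\sqrt{1-254\eps}}+\frac{C'\beta}{\sqrt n}+\frac{\beta M}a.
\]
Since $a\ge\eps^{-23/2}$, we have $\beta M/a\le2\eps\theta$. Also $\beta/\sqrt n\le\eps\theta$. The theorem now follows from \eqref{eq:theta}.
\end{proof}

\section{Applications}\label{s:appl}

Let
\[
K(t):=\frac1{\sqrt{tq_{\min}}}\min\Big\{\frac1{\sqrt2},\;\frac{1+C(tq_{\min})^{-1/24}}{\sqrt\pi}\Big\},
\]
so that $\|\nabla P_tf\|_\infty\le K(t)\|f\|_\infty$ under non-negative Ollivier curvature.

\subsection{Total variation and Wasserstein distance}

We write $\mu P_t$ for the law of $X_t$ when $X_0$ has law $\mu$, and $W_1$ for the $\ell_1$-Wasserstein distance. As in \cite{M}, the gradient estimate has a dual form.

\begin{corollary}
Let $G$ be a graph with non-negative Ollivier curvature. Then for all probability measures $\mu,\nu$ on $V$ and all $t>0$,
\[
\sum_v|\mu P_t(v)-\nu P_t(v)|\le K(t)\,W_1(\mu,\nu).
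\]
\end{corollary}

\begin{proof}
The left hand side equals $\sum_v(\mu(v)-\nu(v))P_tf(v)$ for $f:=\operatorname{sgn}(\mu P_t-\nu P_t)$, and $P_tf$ is $K(t)$-Lipschitz.
\end{proof}

\subsection{Buser inequality}

Let $G$ be finite and reversible with respect to $m$. Let $\lambda_1$ be the smallest positive eigenvalue of $-\Delta$, and let
\[
|\partial A|:=\sum_{x\in A,\,y\notin A}m(x)q(x,y),\qquad h_G:=\min_{0<m(A)\le m(V)/2}\frac{|\partial A|}{m(A)}.
\]
The bound in \cite{M} is $\lambda_1\le16\log(2)h_G^2/q_{\min}$, where $16\log2\approx11.1$. For manifolds with non-negative Ricci curvature, De Ponti and Mondino \cite{DM} obtained the constant $\pi$. Their argument, which refines a method of Ledoux, now gives the same constant on graphs with small Cheeger constant.

\begin{theorem}[Buser inequality]
Let $G$ be a finite reversible graph with non-negative Ollivier curvature. Then $\lambda_1\le5h_G^2/q_{\min}$. Moreover, there is a universal $c>0$ such that $\lambda_1\le\pi h_G^2/q_{\min}$ whenever $h_G\le cq_{\min}$.
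\end{theorem}

\begin{proof}
We assume $q_{\min}=1$. Let $A$ realize $h_G$ and let $g:=1_{V\setminus A}-1_A$. By the spectral theorem and self-adjointness in $\ell_2(V,m)$,
\[
(1-e^{-\lambda_1t})m(A)\le2\langle1_{V\setminus A},P_t1_A\rangle=\int_0^t\langle P_sg,\Delta1_A\rangle\,ds\le|\partial A|\int_0^tK(s)\,ds.
\]
The last integral is at most $\sqrt{2t}$, and also at most $2\sqrt{t/\pi}\,(1+2Ct^{-1/24})$. We choose $t:=5/(4\lambda_1)$ and use $\frac54(1-e^{-5/4})^{-2}<2.456$. This gives
\[
\lambda_1\le2.456\,h_G^2\min\Big\{2,\;\frac4\pi\big(1+2Ct^{-1/24}\big)^2\Big\}.
\]
The first assertion follows, and it implies $t\ge1/(4h_G^2)$. Since $2.456\cdot4/\pi<\pi$, the second assertion follows as well.
\end{proof}

\section{Discussion}\label{s:disc}

\subsection{Comparison to the integers}

Let $\Z$ carry the rates $q(x,x\pm1)=1$. It has non-negative Ollivier curvature. We write $T_t(d)$ for $\TV_t(0,d)$ on this graph.

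\begin{proposition}[Sharpness]\label{pro:Z}
As $t\to\infty$, we have $T_t(d)/\erf(d/(4\sqrt t))\to1$ uniformly in $d\ge1$. In particular, the constant $1/\sqrt\pi$ in Theorem~\ref{thm:main} cannot be lowered. In Theorem~\ref{thm:explicit}, the constant $1/\sqrt2$ cannot be replaced by $0.66$.
\end{proposition}

\begin{proof}
The law of $X_t$ started at $0$ is symmetric and unimodal with variance $2t$. Hence
\[
T_t(d)=\PP_0(-d/2\le X_t<d/2).
\]
The first assertion follows from the local central limit theorem when $d/\sqrt t$ is bounded, and from Chebyshev's inequality when $d/\sqrt t$ is large. The best constant in $\|\nabla P_tf\|_\infty\le\text{const}\cdot\|f\|_\infty/\sqrt t$ on $\Z$ at time $t$ is
\[
2\sqrt t\,T_t(1)=2\sqrt t\,e^{-2t}\sum_k\frac{t^{2k}}{k!^2}.
\]
This tends to $1/\sqrt\pi$ as $t\to\infty$, and it exceeds $0.66$ at $t=0.4$.
\end{proof}

In view of the Riemannian case, one may expect $\TV_t(x,y)\le T_{tq_{\min}}(d(x,y))$ without any error term. This fails even for unweighted graphs.

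\begin{proposition}[No exact comparison]\label{pro:counter}
There is a graph on seven vertices with $q\in\{0,1\}$ and non-negative Ollivier curvature, and there are vertices $x,y$ with $d(x,y)=2$, such that $\TV_t(x,y)>T_t(2)$ for all small $t>0$.
\end{proposition}

\begin{proof}
Take the grid $\{0,1,2\}\times\{0,1\}$ and attach a new vertex $y$ to $v:=(2,1)$. Let $x:=(1,1)$.

We check \eqref{eq:curv} on an edge. The edge itself contributes $-2$ to the difference of the two Laplacians. Two further neighbors which complete the edge to a square contribute at most $0$ together, and every other neighbor contributes at most $1$. Each edge of our graph has at most two neighbors of the last kind, so \eqref{eq:curv} holds.

For $f:=1_{\{v,y\}}$, we have $\Delta f(y)=0$, $\Delta f(v)=-2$ and $\Delta f(x)=1$, while $\Delta f$ vanishes at $(0,1)$ and $(1,0)$. Thus $\Delta^2f(y)=-2$ and $\Delta^2f(x)=-5$. As $0\le f\le1$,
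\[
\TV_t(x,y)\ge P_tf(y)-P_tf(x)=1-t+\tfrac32t^2+O(t^3).
\]
On the other hand, $T_t(2)=e^{-2t}(1+t+t^2+O(t^3))=1-t+t^2+O(t^3)$.
\end{proof}

\subsection{A random walk interpretation and open questions}

Informally, the three constants $\sqrt{2/\pi}$, $2/\sqrt{3\pi}$ and $1/\sqrt\pi$ arise for large $t$ when the distance of two coupled walks has variance $4$, $6$ and $8$ per unit time. The coupling in \cite{M} guarantees $4$. Synchronizing the two inward steps, as in Theorem~\ref{thm:explicit}, guarantees $6$. Reflection on $\Z$ reaches $8$ by also synchronizing two outward steps. On a general graph, an outward step may not exist, or an optimal transport plan may need it for another purpose. Lemma~\ref{lem:variance} addresses the first obstacle. Theorem~\ref{thm:split} avoids the second one, since it moves the top and the bottom of a function in opposite directions and never couples two walks.

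Our results determine the optimal bound only to leading order. The exponent $1/24$ comes from the proof, and we do not know the optimal one; on $\Z$ and for adjacent vertices, the relative error is of order $1/t$. The best constant valid for all times lies between $0.66$ and $1/\sqrt2$, and we have not determined it. Finally, Proposition~\ref{pro:counter} concerns distance two. We do not know whether $\TV_t(x,y)\le T_{tq_{\min}}(1)$ holds for all adjacent vertices.

\end{document}
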